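\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Fr}{\operatorname{Fr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Complete toric self-dual Einstein manifolds]{Continued fractions and
the classification of complete toric self-dual Einstein manifolds}
\author{Claude}
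\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete simply connected toric self-dual Einstein
$4$-manifolds of negative scalar curvature, with no assumption at infinity.
They are the plumbings along finite, infinite or doubly infinite chains of
spheres of self-intersection at least $3$, and the metrics on each are
parametrized by a convex set of measures. In particular, the
Calderbank--Singer metrics of infinite topological type are complete without
any bound on the continued fraction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Let $A\subset\Z$ be an interval containing $0$ and $1$, possibly infinite in
one or both directions, and suppose that an integer $e_j\geq3$ is given
whenever $j-1$ and $j+1$ lie in $A$. We call $e=(e_j)$ a \emph{chain}.
Plumbing along it gives an open simply connected $4$-manifold $M_e$ with an
action of $T^2$. Its second homology is freely generated by spheres $S_j$ with
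\begin{equation}\label{form}
S_j\cdot S_j=e_j,\qquad S_j\cdot S_{j+1}=-1,\qquad
S_j\cdot S_k=0\ \text{ if }|j-k|>1.
\end{equation}
For $A=\{0,1\}$ we get $\R^4$. For $A=\{0,1,2,\dots\}$ we get the manifold
$M_\alpha$ which Calderbank and Singer \cite{CS3} attach to the irrational
number
\begin{equation}\label{cf}
\alpha=\cfrac{1}{e_1-\cfrac{1}{e_2-\cdots}}.
\end{equation}
They construct a self-dual Einstein (SDE) metric $g_\alpha$ of negative scalar
curvature on $M_\alpha$, and prove that it is complete when $3\leq e_j\leq N$
for some $N$.

We remove the upper bound, treat every chain, and show that our construction
gives all complete simply connected toric examples. The parameter is a
holomorphic function $\tau$ on the unit disc which is \emph{admissible} for
$e$. Such functions exist for every chain and are described explicitly by
measures on $[-1,1]$ (\S\ref{adm}).

\begin{thm}\label{main}
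\textup{(i)} For every chain $e$, each admissible function $\tau$ determines a
complete $T^2$-invariant SDE metric $g_\tau$ on $M_e$ with $\Ric=-3g_\tau$.
For fixed $e$, distinct functions give metrics which are not equivariantly
isometric.

\noindent\textup{(ii)} Let $(M,g)$ be a complete connected SDE $4$-manifold
with $\Ric=-3g$ and an effective isometric action of $T^2$. If the action has
a fixed point then, after an automorphism of $T^2$, $(M,g)$ is equivariantly
isometric to some $(M_e,g_\tau)$. If not, $M$ is diffeomorphic to
$T^k\times\R^{4-k}$ with $k=1$, $2$ or $3$.
\end{thm}

Every irrational $\alpha\in(0,1)$ has an expansion \eqref{cf} with
$e_j\geq2$, and the plumbing $M_\alpha$ is defined in this generality. The
theorem gives the exact range of the result of \cite{CS3}.

\begin{cor}\label{cor}
The manifold $M_\alpha$ has a complete SDE metric of negative scalar
curvature, invariant under some effective action of $T^2$, if and only if
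$e_j\geq3$ for all $j$. In that case $g_\alpha$ is complete. Moreover, for the
standard action, the complete invariant SDE metrics with $\Ric=-3g$ correspond
bijectively, up to equivariant isometry, to the probability measures on
$(-1,1]$.
\end{cor}

We do not parametrize the metrics on the three manifolds $T^k\times\R^{4-k}$
(each carries a hyperbolic example), and we say nothing about metrics without
torus symmetry.

Our starting point is the local formula of Calderbank and Pedersen \cite{CP}.
Using it, Calderbank and Singer \cite{CS1} constructed infinite-dimensional
families of complete metrics for finite chains, and showed that a sphere $S$
of special orbits must have $|S\cdot S|\geq3$. In \cite{CS2} they classified
the compact toric SDE orbifolds of positive scalar curvature by reading off
piecewise linear boundary data from the isotropy groups, an idea we use in
\S\ref{local}. For negative scalar curvature, the best classification known to
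us is that of Araneda, Lucietti and Rallabhandi \cite{ALR}. They assume that
the K\"ahler structure associated with one of the Killing fields is global and
extends to an ALE manifold with no further fixed points, and conclude that the
metric is one of the multipole metrics of \cite{CP,CS1}. In another direction,
Li and Liu \cite{LL1,LL2} and Chang and Liu \cite{CL} solve Dirichlet problems
for the Toda equation to obtain SDE metrics with only a circle symmetry, on
manifolds of finite topological type.

The paper is arranged as follows. In \S\ref{chains} we describe $M_e$ and the
admissible functions. In \S\ref{metric} we define $g_\tau$ and extend it over
the special orbits. The boundary estimates are in \S\ref{boundary}, and
completeness is proved in \S\ref{complete}. For the converse, \S\ref{local}
analyses the orbit space of an arbitrary toric SDE metric, and
\S\ref{global} shows that completeness forces it to be one of ours.

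For readers of \cite{CS3}, we point out two differences. First, the bound $N$
enters there through a lower bound for the conformal factor $w$, obtained from
an integral formula. We use instead the inequality
$w\geq\frac12|\nabla f|^2$ of Proposition~\ref{key}, which needs only the
concavity of the boundary data. Applied in two systems of half-space
coordinates, it controls the ends of the chain. Second, we do not take the
orbit space to be a domain in the hyperbolic plane. It is mapped there by
$\tau$, which may be many-sheeted and branched, and all such maps are needed
for the classification.

\subsection{Notation}
We write $\D$ for the unit disc, $\D^+$ for its open upper half, and
$P=\D^+\cup(-1,1)$. The upper half-plane is $\cH^2$, and always $\tau=x+iy$.
Unadorned $\nabla$ and $\Delta$ refer to the flat metric $|d\zeta|^2$ of a
local holomorphic coordinate $\zeta$. All Laplacians are
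$\operatorname{div}\grad$. The torus $T^2=\R^2/(2\pi\Z)^2$ has coordinates
$(z_1,z_2)$, and $K_v=m\del_{z_1}+n\del_{z_2}$ for $v=(m,n)\in\R^2$.

\section{Continued fractions and toric $4$-manifolds}\label{chains}

\subsection{Labels}
Fix a chain $e$. As in \cite{CS3}, define $v_j=(m_j,n_j)$ for $j\in A$ by
\begin{equation}\label{rec}
v_0=(0,-1),\qquad v_1=(1,0),\qquad v_{j-1}+v_{j+1}=e_jv_j,
\end{equation}
so that $m_jn_{j+1}-m_{j+1}n_j=1$. Put $\ell_j(x)=m_jx-n_j$ and
$d_j=m_{j+1}-m_j$.

\begin{lem}
We have $d_j\geq\max(1,|j|)$, and the numbers $a_j=(n_{j+1}-n_j)/d_j$ satisfy
\begin{equation}\label{corners}
\ell_j(a_j)=\ell_{j+1}(a_j)=\frac1{d_j},\qquad
a_{j-1}-a_j=\frac{e_j-2}{d_{j-1}d_j}.
\end{equation}
\end{lem}
\begin{proof}
We have $m_0=0$, $d_0=1$ and $d_j-d_{j-1}=(e_j-2)m_j$. Induction away from $0$
shows that $m_j$ has the sign of $j$ and gives the bound. The formulae follow
from $\det(v_j,v_{j+1})=1$ and $\det(v_{j-1},v_{j+1})=e_j$.
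\end{proof}

\subsection{Definition}
The \emph{envelope} of $e$ is the concave function $u=\inf_j\ell_j$. It equals
$\ell_j$ on $[a_j,a_{j-1}]$, where a missing endpoint is taken to be infinite,
and $u\leq\min(1,x)$. Thus $I_e=\{u>0\}$ is an open subinterval of
$(0,\infty)$ containing every $a_j$. At an infinite end of the chain the $a_j$
tend to an endpoint of $I_e$, because $u(a_j)\to0$. For $M_\alpha$ we have
$I_e=(\alpha,\infty)$ \cite[\S2]{CS3}.

\subsection{Admissible functions}\label{adm}
A holomorphic function $\tau$ on $\D$ is \emph{typically real} if $y$ has the
sign of $\Im\zeta$. Then $\tau'>0$ on $(-1,1)$. So $\tau$ is a coordinate near
the diameter, which we identify with its image $I=(\alpha_-,\alpha_+)$. We
call $\tau$ \emph{admissible} if also
\[
\tau(0)=a_0=1,\qquad I\subset I_e,\qquad a_j\in I\ \text{ for all }j.
\]
One example is the M\"obius map onto the disc or half-plane with diameter
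$I_e$. By Robertson's theorem \cite{Rob}, the typically real functions with
$\tau(0)=1$ correspond bijectively to the nonzero finite positive measures
$\nu$ on $[-1,1]$, through
\begin{equation}\label{rob}
\tau(\zeta)=1+\int\frac{\zeta\,d\nu(t)}{1-2t\zeta+\zeta^2};\qquad
\text{then}\quad\alpha_\pm=1\pm\int\frac{d\nu(t)}{2(1\mp t)}.
\end{equation}
Admissibility confines each of $\alpha_\pm$ to a point or an interval, so it
defines a convex set of measures.

\subsection{Changes of basis}\label{basis}
A matrix $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in
SL_2(\R)$ acts on $\tau$, on the angles, and on the functions $f$ of the next
section by
\[
\tilde\tau=\frac{p\tau+q}{r\tau+s},\qquad
(\tilde z_2,\tilde z_1)=(pz_2+qz_1,\,rz_2+sz_1),\qquad
\tilde f=\frac f{|r\tau+s|}.
\]
The components of $K_{(m,n)}$ change in such a way that $|m\tau-n|/f$ is
invariant. If $rx+s>0$ on $I$, then $\tilde\tau$ is typically real and
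$\tilde u=u/(rx+s)$ is the infimum of the new $\ell_j$, hence is concave in
$\tilde x$. Using $SL_2(\Z)$ and $rx+s=\ell_j$, we can give any edge the label
$v_0$, or any two adjacent edges the labels $v_0,v_1$.

\subsection{Construction of $M_e$}
Let $\tau$ be admissible. The \emph{corners} $a_j$ divide $I$ into
\emph{edges}. Form $P\times T^2$ and collapse the circle generated by
$K_{v_j}$ over the edge $I\cap[a_j,a_{j-1}]$. Charts are given by
$(x,z_1,ye^{iz_2})$ along an edge labelled $v_0$, and by
\[
(r_1e^{iz_1},r_2e^{iz_2}),\qquad\text{where }\tau-1=(r_1+ir_2)^2,
\]
at the corner $a_0$. Elsewhere we first change basis. The result is the
plumbing $M_e$, with $S_j$ lying over the $j$th edge. Its equivariant
diffeomorphism type depends only on the labels \cite{OR}.

\section{A self-dual Einstein metric on $M_e$}\label{metric}

\subsection{The local formula}
Let $\tau$ be a holomorphic map from a Riemann surface to $\cH^2$. By a
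\emph{solution} we mean a function $f$ satisfying
\begin{equation}\label{pde}
\Delta f=\nabla\log y\cdot\nabla f.
\end{equation}
Examples are $1$, $x$ and $|\tau-c|$ for $c\in\R$. Solutions are real-analytic
and obey the strong maximum principle. Put
\[
w=|\nabla f|^2-f\,\nabla f\cdot\nabla\log y,\qquad
\Theta=2f_\zeta\,(dz_2-\tau\,dz_1)+f\tau'\,dz_1,
\]
and, where $f>0$ and $w>0$,
\begin{equation}\label{g}
g=h+\frac{|\Theta|^2}{wf^2},\qquad h=\frac w{f^2}\,|d\zeta|^2.
\end{equation}
This does not depend on the coordinate $\zeta$. It is positive definite, since
$V=|\del_{z_1}\wedge\del_{z_2}|_g$ is equal to $y/f^2$. Where $\tau'\neq0$ we
may take $\zeta=\tau$, and \eqref{g} becomes the metric of
\cite[Theorem~1.1]{CP}, in the form used in \cite[\S4]{CS3}. That theorem
states that $g$ is SDE. The normalization is $\Ric=-3g$ (see
\cite[\S2.2]{ALR}). By continuity the same holds at isolated zeros of $\tau'$.

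In terms of $F=f/\sqrt y$, equation \eqref{pde} reads
\begin{equation}\label{F}
\Delta F=\tfrac34|\nabla\log y|^2F,
\end{equation}
and
\[
h=\bigl(|\nabla\log F|^2-\tfrac14|\nabla\log y|^2\bigr)|d\zeta|^2,\qquad
|K_{(m,n)}|_g=\Bigl|d\,\frac{|m\tau-n|}f\Bigr|_h.
\]
Since $|\nabla\log y|^2|d\zeta|^2$ is the pullback of the hyperbolic metric,
the equation and the metric are invariant under \S\ref{basis}. For $c\in\R$ we
write $f_c=f/|\tau-c|$, which is $\tilde f$ for a change of basis sending $c$
to $\infty$, and we put $f_\infty=f$.

\begin{prop}\label{least}
Let $\tau$ be typically real, and let $u>0$ be a concave piecewise linear
function on $I$ whose corners are isolated. Among the nonnegative solutions on
$\D^+$ which extend continuously to $P$ with the value $u$ on $I$, there is a
least one, $f$. If $\ell$ is affine and $\ell\geq u$ on $I$, then
$f\leq|\ell(\tau)|$.
\end{prop}
\begin{proof}
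Exhaust $I$ by increasing compact intervals $[s_k,t_k]$, and on these put
\[
u_k=\min\bigl(u,\ k(x-s_k),\ k(t_k-x)\bigr).
\]
Let $D_k\subset\D^+$ be the open half-disc with diameter $\tau^{-1}[s_k,t_k]$.
Perron's method gives a solution $f^k$ on $D_k$, continuous on
$\overline D_k$, equal to $u_k$ on the diameter and to $0$ on the semicircle.
Indeed, $|\tau-c|$ is a barrier at each point $c$ of the closed diameter, and
near the other boundary points the equation is uniformly elliptic.

By the maximum principle the $f^k$ increase with $k$, and lie below every
nonnegative solution whose boundary values are at least $u$. In particular
$f^k\leq|\ell(\tau)|$. So they converge, smoothly on compact subsets of
$\D^+$, to a solution $f$. Any point of $I$ has a neighbourhood in $I$ on
which $u_k=u$ for large $k$, and there is an affine $\ell\geq u$ which equals
$u$ at that point. The bounds $f^k\leq f\leq|\ell(\tau)|$ then give continuity
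there.
\end{proof}

\subsection{Definition of $g_\tau$}
Let $\tau$ be admissible and $u$ the envelope. We define $g_\tau$ by
\eqref{g}, with $f$ the least solution. Note that $0<f\leq1$, and that a
change of basis with $rx+s>0$ on $I$ takes the least solution to the least
solution.

\begin{thm}\label{smooth}
The metric $g_\tau$ is defined on $\D^+\times T^2$ and extends smoothly to
$M_e$.
\end{thm}
\begin{proof}
We use Lemma~\ref{axis} and Proposition~\ref{key}, whose proofs do not depend
on this theorem. The latter gives $w>0$ on $\D^+$.

Consider an interior point of an edge, which we may assume is labelled $v_0$.
Take $\zeta=\tau$, and let $\cO$ stand for any smooth real function of
$(x,y^2)$. Since $1-f\geq0$ vanishes on the edge but not identically,
Lemma~\ref{axis} gives $f=1-y^2\psi$ with $\psi=\cO$ positive. Hence
$w=2\psi+y^2\cO$ is positive up to the edge, and
\[
\Re\Theta=(1+y^2\cO)\,dz_1+y^2\cO\,dz_2,\qquad
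\Im\Theta=y\bigl((w+y^2\cO)\,dz_2+\cO\,dz_1\bigr).
\]
Therefore
\begin{equation}\label{edge}
g_\tau=\frac w{f^2}(dx^2+dy^2+y^2dz_2^2)+\Bigl(\frac1w+y^2\cO\Bigr)dz_1^2
+\cO\,dz_1\,(y^2dz_2)+\cO\,(y^2dz_2)^2.
\end{equation}
This is a smooth metric in the chart $(x,z_1,ye^{iz_2})$.

Now consider a corner, which we may assume is $a_0$. Take $\zeta=r_1+ir_2$,
and let $\cO$ stand for any smooth real function of $(r_1^2,r_2^2)$. The
solution $\frac12(1+x-|\tau-1|)=1-r_2^2$ has the same boundary values as $f$
near the corner, so Lemma~\ref{axis} gives $f=1-r_2^2+r_1^2r_2^2\cO$. Thus
\[
w=f_{r_1}^2+f_{r_2}^2-f\,(f_{r_1}/r_1+f_{r_2}/r_2)
\]
is of the form $\cO$ and equals $2$ at the corner. Substituting
$2f_\zeta=f_{r_1}-if_{r_2}$ and $\tau=1+\zeta^2$, we find
\[
\Theta=r_1(w+r_1^2\cO+ir_1r_2\cO)\,dz_1+ir_2(w+r_2^2\cO+ir_1r_2\cO)\,dz_2.
\]
Hence
\[
g_\tau=\frac w{f^2}\sum_j(dr_j^2+r_j^2dz_j^2)
+\sum_{j,k}\cO\,(r_j^2dz_j)(r_k^2dz_k),
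\]
which is a smooth metric in the chart $(r_1e^{iz_1},r_2e^{iz_2})$.
\end{proof}

\section{Boundary behaviour of $f$}\label{boundary}

We treat the diameter first and then the semicircle.

\begin{lem}\label{axis}
Let $G$ be a solution on a small half-disc centred at a point of $I$,
continuous up to $I$ and zero there. Then $G=y^2\psi$, where $\psi$ is a
smooth function of $(x,y^2)$. If $G\geq0$ and $G\not\equiv0$, then $\psi>0$.
\end{lem}
\begin{proof}
In the coordinate $\tau$, the function $\psi=G/y^2$ satisfies
$\psi_{xx}+\psi_{yy}+3\psi_y/y=0$. So it is harmonic on a ball in $\R^5$ with
an axis removed, $y$ being the distance from the axis, and $\psi=o(y^{-2})$.
Cutting off a test function at $y\sim\epsilon$ produces an error of size
$\epsilon^{-2}\cdot\epsilon^4\cdot o(\epsilon^{-2})$. Hence $\psi$ is weakly
harmonic, and so harmonic, across the axis. Rotational invariance gives the
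first assertion, and the strong maximum principle gives the second.
\end{proof}

\begin{prop}\label{decay}
Let $\tau$ be admissible. Then $f(\zeta)\to0$ as $\zeta$ tends to any point
$\zeta_0$ of the open upper semicircle.
\end{prop}
\begin{proof}
Put $\rho=1-|\zeta|$. Harnack's inequality for the positive harmonic function
$y$ gives $C^{-1}\rho\leq y\leq C/\rho$ near $\zeta_0$. By \eqref{F}, the
function $F^k=f^k/\sqrt y$, extended by zero outside $D_k$, is subharmonic on
a disc about $\zeta_0$. Inside $\D$ it is at most $C\rho^{-1/2}$, which is
integrable. By the mean value inequality the $F^k$ are uniformly bounded on a
smaller disc $U$. They vanish on the unit circle, so they are bounded by a
fixed multiple of the harmonic measure of $\D\cap\del U$ in $\D\cap U$. Thus
$F^k\leq C\rho$ near $\zeta_0$, uniformly in $k$, and $f\leq C\rho^{1/2}$.
\end{proof}

\section{Completeness of $g_\tau$}\label{complete}

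Introduce the holomorphic function
\begin{equation}\label{lambda}
\lambda=\log\frac{\tau-\alpha_-}{\alpha_+-\tau}
\end{equation}
on $\D$, omitting the denominator if $\alpha_+=\infty$. It has
$|\Im\lambda|<\pi$, it maps the diameter onto $\R$, and
$\Re\lambda=\log f_{\alpha_+}-\log f_{\alpha_-}$.

\begin{thm}\label{comp}
For every admissible $\tau$, the metric $g_\tau$ is complete.
\end{thm}
\begin{proof}
Apply Proposition~\ref{key} below, after a change of basis sending a point
$c\notin I$ to infinity. It gives $|d\log f_c|_h^2\leq2$. Taking
$c=\infty,\alpha_-,\alpha_+$, and using that $\lambda$ is holomorphic, we see
that $\log f$ and $\lambda$ are Lipschitz on $\D^+\times T^2$. They are
continuous on $M_e$ and the special orbits have codimension two, so they are
Lipschitz on $M_e$.

Suppose that a curve of finite length leaves every compact subset of $M_e$.
Then $\log f$ and $\lambda$ have finite limits along it. By
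Proposition~\ref{decay} its projection to $P$ cannot accumulate on the open
semicircle, so it converges to $1$ or to $-1$. Lindel\"of's theorem
\cite[Ch.~2]{CoLo} states that a bounded holomorphic function on $\D$ with a
limit along a curve ending at a boundary point has the same radial limit
there. The function $(1+e^{\lambda/2})^{-1}$ is bounded. Its radial limits at
$\pm1$ are $0$ and $1$, but its limit along our curve is neither. This
contradiction proves the theorem.
\end{proof}

\subsection{Estimates}
In the next two statements $\tau$, $u$, $f$ and $f^k$ are as in
Proposition~\ref{least}. The first is proved by the argument of the
Rad\'o--Kneser--Choquet theorem on harmonic mappings \cite[Ch.~3]{Dur}.

\begin{lem}\label{rkc}
The function $f^k$ has no critical point in $D_k$. If $u$ is not constant,
then $f$ has no critical point in $\D^+$.
\end{lem}
\begin{proof}
Let $q\in D_k$ and $t=f^k(q)$, so that $0<t<\max u_k$. Since $u_k$ is concave,
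each of the subsets $\{f^k>t\}$ and $\{f^k<t\}$ of $\overline D_k$ meets
$\del D_k$ in a single arc. By the maximum principle, every component of
either set meets $\del D_k$. So both sets are connected.

If $q$ were critical, the leading term of $f^k-t$ at $q$ would be a harmonic
polynomial of degree at least two. Four short segments issuing from $q$ would
then lie alternately in the two sets. Joining two of them inside $\{f^k>t\}$
gives a Jordan curve which separates the other two, a contradiction.

For the same reason a critical point of a nonconstant $f$ would be an isolated
zero of $\nabla f$ of nonzero index. It would persist for $f^k$ with $k$
large.
\end{proof}

\begin{prop}\label{key}
On $\D^+$ we have $w\geq\frac12|\nabla f|^2$. In particular $w>0$ if $u$ is
not constant.
\end{prop}
\begin{proof}
It is enough to prove the inequality for $f^k$, which we now denote by $f$. By
Lemma~\ref{rkc} we may define
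\[
\beta=\frac{2\,\nabla f\cdot\nabla\log y}{|\nabla f|^2}
\]
on $D_k$. Since $w=|\nabla f|^2(1-\frac12f\beta)$, we must show that
$f\beta\leq1$.

We use the Toda coordinates of Ward and Tod \cite{Ward,Tod}. By \eqref{pde}
there is locally a function $s$ with $ds=y^{-1}{*df}$. Then $(f,s)$ are
coordinates, in which the metric $\gamma=|\nabla f|^2|d\zeta|^2$ is
$df^2+y^2ds^2$. As $y$ is harmonic, $U=2\log y$ satisfies
$U_{ss}+(e^U)_{ff}=0$, and $\beta=U_f$. Let
\[
\cL=y^{-1}\operatorname{div}_\gamma(y\grad_\gamma\,\cdot\,)
=\del_f^2+\beta\,\del_f+y^{-2}\del_s^2.
\]
Then $\cL f=\beta$, and differentiating the equation for $U$ with respect to
$f$ gives
\begin{equation}\label{beta}
\cL\beta=-2\beta\langle d\beta,df\rangle_\gamma-\beta^3.
\end{equation}
Fix $\kappa\in(1,2)$ and, where $\beta>0$, put $T=f-\kappa/\beta$. At a
critical point of $T$ we have $d\beta=-\kappa^{-1}\beta^2df$, and so
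\begin{equation}\label{T}
\cL T=\beta+\frac{\kappa}{\beta^2}\,\cL\beta
-\frac{2\kappa}{\beta^3}\,|d\beta|_\gamma^2
=\frac{(\kappa-1)(2-\kappa)}{\kappa}\,\beta>0.
\end{equation}
Thus $T$ has no local maximum in $D_k$.

Next we examine the open diameter, using the coordinate $\tau$ and
Lemma~\ref{axis}. There are three kinds of point.

(a) Near a point where $u_k$ is affine with nonzero slope, $f$ and $\beta$ are
smooth functions of $(x,y^2)$ and $\nabla f\neq0$. Moreover
$\cL=|\nabla f|^{-2}(\del_x^2+\del_y^2+y^{-1}\del_y)$ is a positive multiple of
the Laplacian of $\R^3$ on axisymmetric functions. Equation \eqref{beta}
extends by continuity, so \eqref{T} excludes a local maximum here too.

(b) Near a point where $u_k$ is locally constant, $f=\max u_k-y^2\psi$ with
$\psi>0$. So $f_y<0$ and $\beta<0$ at nearby points of $D_k$.

(c) Near a corner $c$, concavity gives $f=\ell(x)-b|\tau-c|+y^2\psi$ with
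$\ell$ affine and $b>0$. Then $f_y/y=-b/|\tau-c|+O(1)$, so again $\beta<0$
nearby.

Let $\epsilon>0$, and consider the set of points of $D_k$, or of type (a), at
which $\beta>0$ and $T\geq\epsilon$. On it $f\geq\epsilon$ and
$\beta\geq\kappa/\max u_k$. So it does not accumulate on the closed
semicircle, where $f=0$, nor at points of type (b) or (c). It is therefore
compact, and hence empty, since $T$ has no local maximum. Thus
$f\beta\leq\kappa$ everywhere, and we let $\kappa\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}
By Theorems~\ref{smooth} and \ref{comp}, it remains to recover $\tau$ from
$g_\tau$. An equivariant isometry between $g_\tau$ and $g_{\tilde\tau}$
induces a conformal homeomorphism of $P$ which respects the labels of the
edges. This map fixes $0$ and preserves each half of the diameter, so by
reflection it is the identity. By \eqref{edge}, the surface over the edge
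labelled $v_0$ has area form $dx\,dz_1$. Its part over $[0,\xi]$ therefore has
area $2\pi(\tau(\xi)-1)$ for small $\xi>0$. Hence $\tau=\tilde\tau$.\qed

\section{The orbit space of a toric self-dual Einstein metric}\label{local}

From now on $(M,g)$ is as in Theorem~\ref{main}(ii), oriented so that $W^-=0$.
Let $V=|\del_{z_1}\wedge\del_{z_2}|$, let $M_0=\{V=0\}$, and put
$\Sigma=M/T^2$ and $\Sigma^\circ=(M\setminus M_0)/T^2$. The local
classification in \cite{CP} uses $\tau$ as a coordinate. We need it at branch
points as well, so we derive it in an intrinsic form.

\subsection{Moment maps}
Identify $2$-forms with skew endomorphisms, so that
$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. Normalize the metric on the anti-self-dual
ones so that complex structures have length one, and let $J_1,J_2,J_3=J_1J_2$
be an orthonormal frame. The SDE condition says that
\[
R(X,Y)^-=(X\wedge Y)^-=\tfrac12\textstyle\sum_kg(J_kX,Y)J_k.
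\]
Put $\mu_v=2(\nabla^gK_v)^-$. This is the twistor of \cite[\S2]{CP}, and the
identity $\nabla^g_X\nabla^gK=R(X,K)$ for Killing fields gives
\begin{equation}\label{tw}
\nabla^g_X\mu_v=\textstyle\sum_kg(J_kX,K_v)J_k.
\end{equation}
Since $\mu_{v'}$ is invariant, $\nabla^g_{K_v}\mu_{v'}=\frac12[\mu_v,\mu_{v'}]$.
Comparing with \eqref{tw}, we obtain
\begin{equation}\label{br}
\tfrac12[\mu_{(1,0)},\mu_{(0,1)}]=VJ.
\end{equation}
Here, off $M_0$, $J$ is the anti-self-dual complex structure which preserves
the tangent planes to the orbits and orients them by
$(\del_{z_1},\del_{z_2})$. The left side of \eqref{br} is the vector product.

\begin{prop}\label{interior}
The action is free off $M_0$, and $\Sigma^\circ$ is a connected Riemann
surface. There are a holomorphic map $\tau\colon\Sigma^\circ\to\cH^2$ and a
positive solution $f$ with $w>0$ such that $|\mu_{(m,n)}|=|m\tau-n|/f$, and
such that $g$ is given by \eqref{g} over any simply connected open set. With
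$\phi=-\frac12\log V$, we have for every $c\in\R\cup\{\infty\}$
\begin{equation}\label{ids}
|d\phi|_h\geq1,\qquad
\langle d\phi,d\log f_c\rangle_h\geq\tfrac12,\qquad
\Delta_gf_c=-2f_c.
\end{equation}
\end{prop}
\begin{proof}
Work off $M_0$, and call a vector horizontal if it is orthogonal to the
orbits. By \eqref{br} the $\mu_v$ span $J^\perp$, which is a complex line
bundle under left multiplication by $J$. For three of our Killing fields,
$g(\nabla^g_{K'}K,K'')$ is symmetric in $K,K'$ and skew in $K',K''$, so it
vanishes. Since $\mu_v\perp J$, the $2$-form $\nabla^gK_v$ vanishes on
horizontal planes as well. These planes are therefore integrable, and $J$
makes their leaves into Riemann surfaces, with induced metric $h$.

Let $X$ be a horizontal unit vector. The map $\mu\mapsto\mu X$ is a complex
linear isometry from $J^\perp$ to the tangent plane of the orbit. By
\eqref{tw}, $\nabla^g_X\mu_v$ lies in $J^\perp$ and
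\begin{equation}\label{K}
(\nabla^g_X\mu_v)X=K_v.
\end{equation}
Replacing $X$ by $JX$, and noting that elements of $J^\perp$ anticommute with
$J$, we get $\nabla^g_{JX}\mu_v=J\nabla^g_X\mu_v$. So along a leaf, $J^\perp$
is a Hermitian line bundle with connection, and the $\mu_v$ are holomorphic
sections. Its curvature is given by $R(X,JX)\mu=\frac12[J,\mu]=J\mu$.

Put $\sigma=\mu_{(0,-1)}$ and $f=1/|\sigma|$, and define $\tau$ by
$\mu_{(1,0)}=\tau\sigma$. Then $\tau$ is invariant and holomorphic,
$\mu_{(m,n)}=(m\tau-n)\sigma$, and \eqref{br} says that $V=y/f^2$. Also
$\nabla^g\sigma=-2(\del\log f)\sigma$ along a leaf, so the curvature formula
says that $\Delta_h\log f=-1$. Write $h=\rho|d\zeta|^2$. By \eqref{K}, a
complex linear isometry identifies $K_{(m,n)}$ with the number
\[
\rho^{-1/2}f^{-2}\bigl(mf\tau'-2(m\tau-n)f_\zeta\bigr).
\]
Computing the oriented area of $(\del_{z_1},\del_{z_2})$ from this gives
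$V=yw/(\rho f^4)$. Hence $\rho=w/f^2$ and $g$ has the form \eqref{g}. The
equation $\Delta\log f=-w/f^2$ is now equivalent to \eqref{pde}.

The relation $\rho=w/f^2$ can be written
$|d\log f|_h^2-\langle d\log f,d\log y\rangle_h=1$. As
$\phi=\log f-\frac12\log y$, it follows that
\[
|d\phi|_h^2=1+\tfrac14|d\log y|_h^2,\qquad
\langle d\phi,d\log f\rangle_h=\tfrac12\bigl(1+|d\log f|_h^2\bigr),
\]
and that $\Delta_gf=\Delta_hf+\langle d\log V,df\rangle_h=-2f$. A change of
basis gives \eqref{ids} for every $c$.

Finally, a finite isotropy group acts faithfully on the horizontal plane by
rotations. It fixes $\grad\phi\neq0$, so it is trivial. The set $M_0$ has
codimension two, so $\Sigma^\circ$ is connected.
\end{proof}

The other isotropy groups are circles and $T^2$, because $M$ is oriented and
an abelian subgroup of $SO(3)$ containing $SO(2)$ equals $SO(2)$. So $\Sigma$
is a surface with corners, whose edges are labelled by primitive vectors $v$,
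defined up to sign. Over an edge labelled $v$, $\nabla^gK_v$ generates the
unit speed rotation of the normal plane, so $|\mu_v|=1$ there. The equation
$\Delta_gf_c=-2f_c$ extends by continuity to all points where $f_c$ is finite.

\begin{prop}\label{bdry}
The map $\tau$ extends continuously to $\Sigma$, with values in
$\R\cup\{\infty\}$ on $\del\Sigma$, and is a local homeomorphism to
$\overline{\cH^2}$ at each boundary point. Each component $B$ of $\del\Sigma$
is a line, and $|\mu_v|\geq1$ on $B$ for every label $v$ of $B$.

If $B$ has a corner then, in a suitable basis of $\Z^2$, its labels are those
of a chain $e$. Moreover $\tau$ maps $B$ bijectively onto an interval
$I\subset I_e$, taking the corners to the $a_j$, and $f=u\circ\tau$ on $B$.
\end{prop}
\begin{proof}
Near a boundary point, choose a basis in which an edge through it has label
$(0,-1)$. Then $f=1/|\sigma|$ and $x=f^2\langle\mu_{(1,0)},\sigma\rangle$ are
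smooth on $M$, and $y=Vf^2$.

Over the interior of the edge, $\nabla^g\sigma=0$ and $\mu_{(1,0)}=x\sigma$.
If $X$ is a unit vector tangent to the fixed surface and orthogonal to
$\del_{z_1}$, then \eqref{tw} gives $|dx(X)|=|\del_{z_1}|\neq0$. Also $V$
vanishes to exactly first order in the distance from that surface. So $(x,y)$
are smooth coordinates up to the edge.

At a fixed point, $T^2$ acts as a maximal torus of $SO(4)$. The two labels
form a basis of $\Z^2$, and we can choose their signs so that the two $\mu_v$
agree at the point. Take them to be $(1,0)$ and $(0,-1)$, rotating the planes
with radii $r_1$ and $r_2$ in normal coordinates. By \eqref{tw} we have
$\grad|\mu_v|^2=-2\mu_vK_v$, whence
\begin{equation}\label{fix}
|\mu_{(1,0)}|=1+\tfrac12r_1^2+O(r^3),\quad
|\sigma|=1+\tfrac12r_2^2+O(r^3),\quad V=r_1r_2(1+O(r)).
\end{equation}
So $\tau=1+\frac12(r_1+ir_2)^2+O(r^3)$, and $\tau$ is smooth in $(r_1,r_2)$ on
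the closed quadrant. Then $\sqrt{2(\tau-1)}$ is a $C^1$ map of the quadrant
which preserves its sides and is tangent to the identity at the origin. This
proves the first assertion.

In particular $\tau$ is monotone along $B$. Choose a basis in which a given
edge of $B$ has label $(0,-1)$. On that edge $x$ is finite and $f=1$. As long
as $x$ stays finite, $f=|mx-n|>0$ on the edge labelled $(m,n)$. By
\eqref{fix}, near each corner $f$ is the smaller of the two adjacent
expressions. So $f$ is a positive concave function of $x$, whose slope jumps
by a nonzero integer at each corner. Beyond the first corner in either
direction it decreases at rate at least one, so $x$ stays bounded there. Hence
$x$ is finite and strictly monotone on all of $B$, $B$ is a line, and $f\leq1$
on $B$.

If there is a corner, use the basis of \eqref{fix}. Number the edges in order
of decreasing $x$, and choose the signs of the labels so that $f=m_jx-n_j$ on
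the $j$th edge. Then $v_0=(0,-1)$, $v_1=(1,0)$, and $d_j>0$ by concavity. At
the $j$th corner we have $\det(v_j,v_{j+1})=d_jf>0$, so this determinant is
$1$. Thus \eqref{rec} holds for some integers $e_j$, and \eqref{corners}
forces $e_j\geq3$, as in \cite{CS1}. The remaining assertions follow.
\end{proof}

\section{Classification}\label{global}

We now use completeness. The vector field $\grad\phi/|d\phi|_h^2$ on
$\Sigma^\circ$ has length at most one, by \eqref{ids}. Over a finite time, a
trajectory has finite length and $V$ stays away from zero, so the field is
complete. Its flow gives a diffeomorphism
\begin{equation}\label{prod}
\Sigma^\circ\cong\R\times C,
\end{equation}
in which $\phi$ is the first coordinate and $C=\{\phi=0\}$ is a line or a
circle. Again by \eqref{ids}, every $f_c$ increases with $\phi$ along the
trajectories.

For a closed set $X\subset\Sigma$, let $m(X)$ be the lower limit of
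$f=1/|\sigma|$ at infinity in $X$, with $m(X)=\infty$ if $X$ is compact. Let
$\Fr X$ be the topological frontier of $X$ in $\Sigma$. The next lemma is a
form of the Omori--Yau maximum principle \cite{Yau}.

\begin{lem}\label{oy}
If $\inf_Xf>0$, then $m(X)=m(\Fr X)$.
\end{lem}
\begin{proof}
Suppose that $m=m(X)<m(\Fr X)$, and lift $X$ to $M$. Choose a divergent
sequence $q_i\in X$ with $f(q_i)\to m$, let $r_i$ be the distance from $q_i$,
and fix $\delta\in(0,m/5)$. Minimize $f+\delta r_i^2$ over
$X\cap\{r_i\leq1\}$. On this set $f\geq m-o(1)$, so at the minimum point
$r_i\to0$ and $f\to m$. For large $i$ this point is therefore not in $\Fr X$,
and it is a local minimum in $M$. Laplacian comparison gives
$\Delta_gr_i^2\leq2+6r_i\coth r_i\leq10$ there, in the barrier sense. Hence
$0\leq-2f+10\delta$, which is false for large $i$.
\end{proof}

\begin{prop}\label{conn}
Suppose that $\del\Sigma$ is not empty. Then $C$ is a line, $\del\Sigma$ is
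connected, and $|\mu_v|\geq1$ on $M$ for every label $v$.
\end{prop}
\begin{proof}
Let $q_1$ be an interior point of an edge, and $B$ the boundary component
containing it. Choose a basis in which this edge has label $(0,-1)$. By
Proposition~\ref{bdry}, $f\leq1$ on $B$, and each half of $B$ is closed and
noncompact in $\Sigma$.

If $C$ were a circle, then $X=\{V\leq1\}$ would contain $B$ and have compact
frontier $C$. Since $f$ increases along trajectories,
$\inf_Xf\geq\min_Cf>0$. This contradicts Lemma~\ref{oy}, so $C$ is a line.

In the interior of an edge, $h$ is smooth up to the boundary and $V$ is a
defining function, so the trajectories meet the edge transversally. Let
$c_1\in C$ label the trajectory ending at $q_1$. For $c_2\neq c_1$ and
$t\in\R$, let $X$ be the closure in $\Sigma$ of $[t,\infty)\times[c_1,c_2]$,
and let $Y_i$ be the closure of $[t,\infty)\times\{c_i\}$. As before
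$\inf_Xf>0$. Every boundary point of $\Sigma$ has small neighbourhoods which
meet $\Sigma^\circ$ in a connected set, so
\[
\Fr X\subset Y_1\cup Y_2\cup\bigl(\{t\}\times[c_1,c_2]\bigr).
\]
Only $Y_2$ can be noncompact here.

Suppose that $Y_2$ does not meet $B$. Then $X\cap B\setminus\{q_1\}$ is open
and closed in $B\setminus\{q_1\}$. It is not empty, because it contains the
endpoints of the trajectories in $X$ close to $c_1$. So $X$ contains half of
$B$, and $m(X)\leq1$. By Lemma~\ref{oy}, $m(Y_2)\leq1$.

If there were a second boundary component, we could choose $c_2$ to end on one
of its edges. Then $Y_2$ would be compact and disjoint from $B$, a
contradiction. If $f>1$ at a point $(t,c_2)$, then $c_2\neq c_1$ and
$f\geq f(t,c_2)>1$ on $Y_2$. Again $Y_2$ would miss $B$, and $m(Y_2)>1$ is a
contradiction. So $f\leq1$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}
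If $\del\Sigma$ is empty, then by \eqref{prod} $M$ is a principal $T^2$-bundle
over a plane or a cylinder. Such a bundle is trivial, so $M$ is
$T^2\times\R^2$ or $T^3\times\R$.

Otherwise $\Sigma$ is a bordered Riemann surface, with $\tau$ as a local
coordinate along the boundary. By Proposition~\ref{conn} its double is simply
connected and noncompact, and uniformization shows that $\Sigma$ is a
half-plane or a half-disc. If there is no corner, there is a single edge, and
$M$ is $S^1\times\R^3$ by the reconstruction from the labelled orbit space
\cite{OR}.

Suppose that there is a corner, and use the basis and chain $e$ of
Proposition~\ref{bdry}. By reflection $\tau$ extends to the double. It is not
constant and omits $(-\infty,0]$, so the double is the disc. We may thus
identify $\Sigma$ with $P$, with the chosen corner at $0$, and then $\tau$ is
admissible. The function $f$ is a positive solution with boundary values $u$,
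and $f\leq1$ by Proposition~\ref{conn}. Let $f_*\leq f$ be the least solution.
We shall show that $f=f_*$.

We use the gradient estimate of Cheng and Yau \cite{CY}, as Li and Liu
\cite{LL2} do for the same equation. It gives a constant $C_0$ such that any
positive solution of $\Delta_g\varphi=-2\varphi$ on a unit ball in $M$ has
$|d\log\varphi|\leq C_0$ at the centre. (Apply the estimate for harmonic
functions to $e^{\sqrt2t}\varphi$ on $M\times\R$.) It applies to $f_c$ on
every unit ball if $c\notin I$. In particular $\Re\lambda$, defined by
\eqref{lambda}, is Lipschitz on $M$.

It also applies for every $c$ at a point $q$ whose distance from $M_0$ is at
least one. For $c=x(q)$ we have $d\phi=\frac12(d\log f+d\log f_c)$ at $q$, so
$|d\phi|\leq C_0$ there. By \eqref{ids}, $\log f$ then grows at rate at least
$1/(2C_0)$ per unit length along a trajectory, for as long as the trajectory
keeps this distance from $M_0$. Since $f\leq1$, every point with $f\geq\delta$
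lies within distance $1+2C_0\log(1/\delta)$ of $M_0$. But $\Re\lambda$ is
Lipschitz on $M$ and proper on $M_0$. It follows that the closed sets
\begin{equation}\label{cpt}
\{f\geq\delta,\ |\Re\lambda|\leq R\},\qquad 0<\delta<1,\ R>0,
\end{equation}
are bounded, and hence compact.

Now put $\chi_\infty=\delta|\tau|$ and, for $c\in\R$,
\[
\chi_c=\delta^{-1}\bigl(|\tau-c-\delta|+|\tau-c+\delta|-2|\tau-c|\bigr).
\]
Each $\chi_c$ is a nonnegative solution which exceeds $1$ when $\tau$ is close
enough to $c$, and which tends to zero pointwise on $\D^+$ as $\delta\to0$.
The solution
\[
G=f-f_*-\delta-\chi_{\alpha_-}-\chi_{\alpha_+}
\]
is negative on $I$. On the closed set $\{G\geq0\}$ we have $f\geq\delta$, and
$\tau$ avoids a neighbourhood of each of $\alpha_\pm$. So this set lies in one
of the sets \eqref{cpt} and is compact. By the maximum principle it is empty.
Letting $\delta\to0$ gives $f=f_*$.

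By Proposition~\ref{interior}, $M\setminus M_0$ is now equivariantly isometric
to $(\D^+\times T^2,g_\tau)$. Both $M$ and $M_e$ are complete, and these open
sets have complements of codimension two. So $M$ and $M_e$ are their metric
completions, and the isometry extends.\qed

\subsection{Proof of Corollary~\ref{cor}}
By \eqref{form}, a nonzero class $\sum c_jS_j$ in any $M_e$ has square
\[
\sum_j(e_j-2)c_j^2+\sum_{j\in\Z}(c_j-c_{j+1})^2\geq3.
\]
If some $e_j=2$ in \eqref{cf}, then $M_\alpha$ is simply connected and has a
class of square $2$. It is therefore diffeomorphic, with either orientation,
to none of the manifolds in Theorem~\ref{main}(ii).

Suppose that all $e_j\geq3$. The metric $g_\alpha$ of \cite{CS3} is \eqref{g}
on the quadrant $\{x>\alpha,\ y>0\}$, with $f$ the Poisson integral of the odd
extension of $u$ about $\alpha$. This $f$ lies between $0$ and $1$, is
continuous on the closed quadrant, and equals $u$ on $y=0$ and $0$ on
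$x=\alpha$. The quadrant is the image of $\D^+$ under the admissible function
$\tau=\alpha+(1-\alpha)(1+\zeta)/(1-\zeta)$. If $f_*$ is the least solution,
the maximum principle gives $0\leq f-f_*\leq\delta|\tau|$ for every
$\delta>0$. So $g_\alpha=g_\tau$, which is complete.

Finally, apply Theorem~\ref{main}(ii) to a complete metric invariant under the
standard action, starting at the corner $a_0$. The labels found in
Proposition~\ref{bdry} are $\pm v_j$. Both sets of labels satisfy recurrences
as in \eqref{rec} with positive coefficients, so the signs all agree and may
be taken to be $+$. Hence the chain is unchanged and no automorphism is
needed. For this chain $\tau$ is admissible exactly when $\tau(0)=1$ and
$\alpha_-=\alpha$. By \eqref{rob}, this says that
$d\nu(t)/\bigl(2(1-\alpha)(1+t)\bigr)$ is a probability measure on
$(-1,1]$.\qed

\subsection{Remark}
Let $A=\Z$, let $e$ have period $p$, and let $\tau$ be the M\"obius map onto
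the disc with diameter $I_e$. The element of $SL_2(\Z)$ taking each $v_j$ to
$v_{j+p}$ acts on $P$ as a hyperbolic translation along the diameter. By
\S\ref{basis} and the uniqueness of the least solution, it acts isometrically
on $(M_e,g_\tau)$. The quotient is a complete SDE metric on a plumbing along a
\emph{cycle} of spheres, as in Hirzebruch's resolution of cusp singularities
\cite{Hir}. Here the torus acts only locally, so these manifolds do not appear
in Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{ALR} B. Araneda, J. Lucietti and V. Rallabhandi, \emph{On toric
self-dual Einstein gravitational instantons}, arXiv:2606.21455.

\bibitem{CP} D. M. J. Calderbank and H. Pedersen, \emph{Selfdual Einstein
metrics with torus symmetry}, J. Differential Geom. \textbf{60} (2002)
485--521.

\bibitem{CS1} D. M. J. Calderbank and M. A. Singer, \emph{Einstein metrics and
complex singularities}, Invent. Math. \textbf{156} (2004) 405--443.

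\bibitem{CS2} D. M. J. Calderbank and M. A. Singer, \emph{Toric selfdual
Einstein metrics on compact orbifolds}, Duke Math. J. \textbf{133} (2006)
237--258.

\bibitem{CS3} D. M. J. Calderbank and M. A. Singer, \emph{Continued fractions
and Einstein manifolds of infinite topological type}, arXiv:math/0508614.

\bibitem{CL} S.-Y. A. Chang and H. Liu, \emph{Boundary value problems for the
$SU(\infty)$-Toda equation via the Onofri inequality}, arXiv:2609.37282.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
\textbf{28} (1975) 333--354.

\bibitem{CoLo} E. F. Collingwood and A. J. Lohwater, \textsl{The Theory of
Cluster Sets}, Cambridge University Press, 1966.

\bibitem{Dur} P. Duren, \textsl{Harmonic Mappings in the Plane}, Cambridge
University Press, 2004.

\bibitem{Hir} F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math.
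\textbf{19} (1973) 183--281.

\bibitem{LL1} M. Li and H. Liu, \emph{Poincar\'e--Einstein $4$-manifolds with
conformally K\"ahler geometry}, arXiv:2510.04928.

\bibitem{LL2} M. Li and H. Liu, \emph{Poincar\'e--Einstein $4$-manifolds with
cusps}, arXiv:2605.25462.

\bibitem{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on
$4$-manifolds I}, Trans. Amer. Math. Soc. \textbf{152} (1970) 531--559.

\bibitem{Rob} M. S. Robertson, \emph{On the coefficients of a typically-real
function}, Bull. Amer. Math. Soc. \textbf{41} (1935) 565--572.

\bibitem{Tod} K. P. Tod, \emph{The $SU(\infty)$-Toda field equation and
special four-dimensional metrics}, in \textsl{Geometry and Physics} (Aarhus,
1995), Dekker, 1997, 307--312.

\bibitem{Ward} R. S. Ward, \emph{Einstein--Weyl spaces and $SU(\infty)$ Toda
fields}, Class. Quantum Grav. \textbf{7} (1990) L95--L98.

\bibitem{Yau} S. T. Yau, \emph{Harmonic functions on complete Riemannian
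manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975) 201--228.

\end{thebibliography}
\end{document}
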